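\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Fl}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Yp}{Y_{\mathrm{pp}}}
\newcommand{\Yr}{Y_{\mathrm{reg}}}
\newcommand{\Yi}{Y_{\mathrm{pi}}}

\newcounter{pt}
\newcommand{\point}{\par\bigskip\noindent\stepcounter{pt}\textbf{\thept.}\ }
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\thetheorem}{\thept}
\renewcommand{\thelemma}{\thept}
\renewcommand{\theproposition}{\thept}
\renewcommand{\thecorollary}{\thept}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Tame marked quivers}
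\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Roiter's theorem [1] determines the representation type of a $k$-marked quiver whose vertices all carry linear or halflinear vectroids. For any other $k$-marked quiver it either proves wildness or reduces the question to a vectroid $V\sqcup k_r$, whose type it leaves undetermined. We determine this type for all $V$ and all $r\ge1$. The result (Theorem~8) is an explicit criterion of tameness and of finite type for every $k$-marked quiver, with one exception: a single arrow with an unmarked end, which is the general vectorspace problem.

Explicit tameness criteria were known for markings by posets with an equivalence relation~[2]. Here nothing is assumed about $V$, and tame markings of rank~2 appear, in dimensions 2 and~3. Earlier work and the origin of the methods are discussed in the Appendix.

The field $k$ is algebraically closed, of any characteristic. Maps act on the right, and the matrix unit $e_{st}$ sends the basis vector $s$ to $t$.

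\point
A \emph{vectroid} $V$ is a $k$-subcategory of the category of finite dimensional spaces with finitely many objects, which are pairwise non-isomorphic and have local endomorphism algebras. Its additive closure is $\oplus V$. A poset $P$ gives a vectroid $kP$ with one-dimensional objects. For a chain of $m$ points this is the \emph{linear} vectroid $k_m$, and $k_1=k$.

A \emph{$k$-marked quiver} $Q_M$ is a finite connected quiver with at least one arrow and a vectroid $V_x$ at each vertex $x$. The vertex is \emph{unmarked} if $V_x=k$. A representation consists of an object of $\oplus V_x$ for each vertex and a linear map for each arrow. Representations of $V$ are those of the marked arrow $k\to V$. As in [1], tame does not include finite type.

We use the following results [1, Theorem~7 and Proposition~7]; halflinear vectroids are defined in [1, Section~6].

\smallskip
(R1) \emph{Suppose each $V_x$ is linear or halflinear. Attach a path with $m-1$ new vertices to each vertex marked by $k_m$, and two new leaves to each halflinear vertex. Then $Q_M$ has finite (tame) type if and only if the resulting graph is a Dynkin (extended Dynkin) diagram.}

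(R2) \emph{Suppose $V_a$ is neither linear nor halflinear. Then $Q_M$ is wild unless it is a path with $n\ge2$ vertices, marked}
\begin{equation}
V_a\ \mbox{---}\ k\ \mbox{---}\cdots\mbox{---}\ k\ \mbox{---}\ k_m .
\end{equation}
\emph{Such a path has the type of $V\sqcup k_{N-2}$, where $N=m+n-1$ and $V$ is $V_a$ or its opposite.}

(R3) \emph{For every $V$, the arrow $k_{N-1}\to V$ has the type of $V\sqcup k_{N-2}$.}
\smallskip

From now on $N\ge3$. Let $\Fl_N(V)$ be the category of objects $X\in\oplus V$ equipped with a \emph{flag} of subspaces $0=F_0\subseteq F_1\subseteq\dots\subseteq F_N=X$. A one-dimensional space has \emph{type} $p$ if $F_{p-1}=0\ne F_p$. Every subspace of an object of $\oplus k_{N-1}$ is isomorphic, compatibly with the inclusion, to a direct summand. So a representation of $k_{N-1}\to V$ is the sum of one with zero target and one with an injective map, and the latter is a flag. Thus it is the type of $\Fl_N(V)$ that we have to find.

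For an algebraic group $G$ acting on a variety $Y$, the \emph{number of parameters} $\mu(G,Y)$ is the largest dimension of a constructible subset meeting each orbit in a finite set. Equivalently,
\begin{equation}
\mu(G,Y)=\dim\{(g,y)\mid yg=y\}-\dim G .
\end{equation}
Write $\mu(X)$ for the action of $\Aut X$ on flags. Call a problem \emph{moderate} if $\mu(X)\le C\dim X$ for some constant $C$. By the tame--wild theorem [3,~4], $\Fl_N(V)$ is moderate if and only if it is not wild. Indeed, in the wild case $\mu$ grows quadratically. Otherwise the indecomposables of each dimension depend on at most one parameter, and one may take $C=1$.

All correspondences below are given by morphisms of varieties. One with finite fibres on isoclasses cannot decrease $\mu$, and one that is surjective on isoclasses cannot increase it. In particular, to prove wildness we may delete objects from $V$ and add morphisms to it.

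Let $(n_1,\dots,n_t)$ denote the disjoint union of chains with $n_1,\dots,n_t$ points, and let $\zeta$ be the four-point poset $\{a<b,\ a<r,\ l<b\}$. By Kleiner [5], a poset has finite type if it contains none of
\[
(1,1,1,1),\quad(2,2,2),\quad(1,3,3),\quad(1,2,5),\quad\zeta\sqcup(4),
\]
and otherwise it has a one-parameter family of representations. By Nazarova [6], it is not wild if and only if it contains none of
\[
(1,1,1,1,1),\quad(1,1,1,2),\quad(2,2,3),\quad(1,3,4),\quad(1,2,6),\quad\zeta\sqcup(5).
\]
Applying this to $P\sqcup(N-2)$, we see that $\Fl_N(kP)$ is wild exactly when $P$ contains one of the following \emph{$N$-forbidden} posets.
\[
\begin{array}{l|l}
N=3&(1,1,1,1),\ (1,1,2),\ (3,4),\ (2,6)\\
N=4&(1,1,1),\ (2,3),\ (1,6)\\
N=5&(1,1,1),\ (2,2),\ (1,4)\\
N=6&(1,1,1),\ (2,2),\ (1,3)\\
N=7&(1,1,1),\ (2,2),\ (1,3),\ \zeta\\
N\ge8&(1,1,1),\ (1,2)
\end{array}
\]

\point
We need two elementary tools. The first divides a problem into pieces, and the second detects wildness.

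\begin{lemma}
Let $X=X_1\oplus\dots\oplus X_t$, let $U$ be the group of all block upper unitriangular transformations, and let $L$ be a group of block diagonal ones. Each $U$-orbit of flags, of any length, contains exactly one direct sum of flags in the $X_i$. Hence the $LU$-orbits of flags in $X$ correspond bijectively to the $L$-orbits of tuples of flags in the $X_i$.
\end{lemma}

\begin{proof}
The flag and the filtration $\bigoplus_{j\ge i}X_j$ have a common adapted basis. This gives existence. The flags in the $X_i$ are those induced on the factors of the filtration, which gives uniqueness.
\end{proof}

Suppose the objects of $V$ are graded by a free abelian group $\Gamma$ of finite rank, so that all $V(A,B)$ are graded subspaces. Let $X\ne0$ be a direct sum of objects with shifted gradings. Write $\End_0X$ and $\Aut_0X$ for its endomorphisms and automorphisms of degree~0. Put $c_N=(N-1)/2N$, so that $c_3=1/3$.

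\begin{proposition}
The number of parameters of $\Aut_0X$ on graded flags is at most $\mu(X)$. In particular, $\Fl_N(V)$ is wild if
\[
\dim\End_0X<c_N\sum_{\gamma\in\Gamma}(\dim X_\gamma)^2,
\]
and it has infinite type if equality holds.
\end{proposition}

\begin{proof}
The torus $T=\Hom(\Gamma,k^\times)$ normalizes $\Aut X$, and its fixed flags are the graded ones. Let $O$ be the $\Aut X$-orbit of a graded flag $F$. The stabilizer of $F$ is the unit group of an algebra, so $\End X$ maps onto the tangent space of $O$ at $F$. Taking $T$-invariants, we see that the $\Aut_0X$-orbit of $F$ is open in $O^T$. Thus $O^T$ consists of finitely many such orbits, which proves the first assertion.

Flags with equal steps in a $w$-dimensional space form a variety of dimension $c_Nw^2$. The other assertions follow by counting dimensions for $X^{tN}$, $t\ge1$, since scalars act trivially.
\end{proof}

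\point
Our first condition on $V$ is the following.

\smallskip
(I) \emph{Every object has dimension at most $3$, and at most $2$ if $N\ge4$. In a suitable basis its endomorphisms are all the upper triangular matrices with constant diagonal.}
\smallskip

Assume (I) and use such bases. Three-dimensional objects form a \emph{link} $A\Rightarrow B$ if $V(B,A)$ consists of all strictly upper triangular matrices, while $V(A,B)$ consists of the upper triangular matrices satisfying one equation
\[
\alpha_1x_{11}+\alpha_2x_{22}+\alpha_3x_{33}=0,\qquad \alpha_1\alpha_2\alpha_3\ne0 .
\]
Another choice of bases changes only the $\alpha_i$.

\smallskip
(II) \emph{If $\dim A=3$ and $B\ne A$, then either $A$ and $B$ form a link in some order, or $\dim V(A,B)+\dim V(B,A)=3\dim B$.}
\smallskip

A composition series of the sum of all objects gives a linearly ordered basis, made of bases of the objects, in which the radical $J$ of $V$ lies in the algebra $\nn$ of strictly upper triangular matrices. The equality in (II) says that all matrix units of $\nn$ between $A$ and $B$ belong to $V$.

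\begin{lemma}
If $\Fl_N(V)$ is not wild, then {\rm(I)} and {\rm(II)} hold. If it has finite type, then all objects have dimension at most~$2$.
\end{lemma}

\begin{proof}
A proper subalgebra of $\nn$ lies in a hyperplane containing $\nn^2$, and every such hyperplane is a subalgebra. We apply Proposition~2 repeatedly.

Let $V$ have one object $A$, of dimension $d$. Enlarge $J$ to $\nn$ and give the basis vectors distinct degrees. We obtain $c_Nd\le1$, with strict inequality for finite type. This gives the bounds on $d$. Suppose $J\ne\nn$. If $d=2$, the trivial grading gives $1<4c_N$. If $d=3$, enlarge $J$ to a hyperplane containing $\nn^2$, use the degrees $0,1,2$, and let $X$ be the sum of $A$ and its shift by~1. Then $\dim\End_0X=3<10c_N$. This proves~(I).

Now let $V$ have two objects $A,B$, with $\dim A=3$ and $J\ne\nn$. The functionals vanishing on $J+\nn^2$ are spanned by ones supported on a single morphism space. By (I), such a nonzero functional has the form $\sum_{i=1}^t\alpha_ix_{s_is_i'}$ with all $\alpha_i\neq0$. Here $s_i'$ is the successor of $s_i$, the $s_i$ lie in one object, and the $s_i'$ lie in the other.

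Enlarge $J$ to its kernel. Give $s_i$ and $s_i'$ the same degree, with no other coincidences of degrees. For $X=A^x\oplus B$ we get
\[
\dim\End_0X=x^2+(t-1)x+1,\qquad \sum(\dim X_\gamma)^2=3x^2+2tx+\dim B .
\]
For $t\le2$ and large $x$ this implies wildness. So every such functional has $t=3$. Hence $\dim B=3$ and, up to interchanging $A$ and $B$, the order is $a_1<b_1<a_2<b_2<a_3<b_3$. The functional is unique up to a scalar, since two independent ones have a combination with $t\le2$. Thus $J+\nn^2$ is the hyperplane describing a link. Finally, multiplying elements of $J$ by the nilpotent endomorphisms of $A$ and $B$ yields all $e_{a_ib_j}$ with $i<j$, and also $e_{b_1a_3}$. So $\nn^2\subseteq J$.
\end{proof}

Let $V_0$ be the full subvectroid of objects of dimension at most~2.

\begin{proposition}
Assume {\rm(I)} and {\rm(II)}. If $\Fl_3(V_0)$ is moderate, then so is $\Fl_3(V)$.
\end{proposition}

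\begin{proof}
In a link $A\Rightarrow B$ the vector $b_i$ is the successor of $a_i$. Indeed, suppose $a_i<c<b_i$, with $c$ in an object $C$. Then $e_{a_ic}\in V$ unless $A\Rightarrow C$ and $c=c_i$. In that case $V(A,C)$ contains a diagonal matrix with support $\{i,j\}$ for each $j\ne i$. The same applies to $e_{cb_i}$. Choosing different $j$ for the two factors if necessary, we obtain $e_{a_ib_i}$ as a product of morphisms, which is impossible.

Therefore a maximal sequence $A_1\Rightarrow\dots\Rightarrow A_t$, $t\ge1$, occupies three intervals of the ordered basis. Cut the basis at the ends of all such intervals. If $s<s'$ lie in different pieces, then $e_{ss'}\in V$. This follows from (I) and (II) when $s$ or $s'$ lies in a three-dimensional object, and otherwise $e_{ss'}$ factors through such an object. By Lemma~2 the problem is a product of one problem for each sequence and one for the remaining pieces. By the same lemma, the last one is $\Fl_3(V_0)$.

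After rescaling the bases, the problem for a sequence is to classify flags in the fibres over $0,\infty,1$ of a bundle $\bigoplus_{i=1}^t\mathcal O(i)^{d_i}$ on $\mathbb P^1$, up to automorphisms of the bundle. A bundle with flags over $0$ and $\infty$ is a vector bundle on the weighted projective line with weights $(3,3)$. It is a direct sum of line bundles $\mathcal O(x)$, where $x\in\mathbb L=\langle x_1,x_2\mid3x_1=3x_2\rangle$ [7,~8]. A morphism $\mathcal O(x)\to\mathcal O(y)$ that is nonzero over the point $1$ exists exactly when $y-x\in\mathbb Nx_1+\mathbb Nx_2$.

So the third flag is an object of $\Fl_3(kP)$ for a fixed finite subposet $P$ of $\mathbb L$. The elements incomparable with $x$ are $x+(i-3)x_1+jx_2$ with $i,j\in\{1,2\}$. They form a product of two 2-point chains, which contains none of $(1,1,1)$, $(1,2)$, $(4)$. Hence $P$ has no 3-forbidden subposet.
\end{proof}

\point
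In Sections 4--7 we assume (I) and $V=V_0$. A two-dimensional object $A$ has a basis $a,a^*$ with $e_{aa^*}\in V$. We call $A$ and its two \emph{points} $a,a^*$ \emph{big}. The basis vector of a one-dimensional object is a \emph{small} point.

For big $A\ne B$, the bimodule $\Hom_k(A,B)$ is free of rank one over $k[x,y]/(x^2,y^2)$. The only non-monomial ideals of this ring are $(x+\lambda y)$ with $\lambda\ne0$. So $V(A,B)$ is spanned by matrix units unless
\[
V(A,B)=\langle e_{ab}+\lambda e_{a^*b^*},\ e_{ab^*}\rangle .
\]
In this case we speak of an \emph{edge} $A\to B$ with \emph{sides} $(a,b)$ and $(a^*,b^*)$; compare [9,~10]. Morphism spaces involving a one-dimensional object are always spanned by matrix units.

Write $s\le t$ if some morphism has a nonzero $(s,t)$ entry. This makes the set $S$ of points a poset, and
\begin{equation}
\text{if $s<x<t$ and $(s,t)$ is a side, then $(s,x)$ and $(x,t)$ are sides,}
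\end{equation}
for otherwise $e_{st}$ would be a product of morphisms. Let $\theta(s)$ be the set of points incomparable with $s$. Call $s$ \emph{free} if $\theta(s)=\varnothing$. Call a big object \emph{double} if neither of its points is free.

\smallskip
(III) \emph{If $A$ is double, then $N=3$ and each of $\theta(a)$, $\theta(a^*)$ consists of one small point.}

\begin{lemma}
If $\Fl_N(V)$ is not wild, then {\rm(III)} holds. If it has finite type, there are no double objects.
\end{lemma}

\begin{proof}
Add all $e_{st}$ with $s<t$ to $V$. Choose a grading in which the differences $\deg b^*-\deg b$, for the big objects $B$, are linearly independent. Let $x\in\theta(a)$ and $y\in\theta(a^*)$. Take for $X$ the sum of $A^2$ and the objects containing $x$ and $y$, shifted so that $\deg x=\deg a$ and $\deg y=\deg a^*$. Then $\dim\End_0X=6$ and $\sum(\dim X_\gamma)^2\ge18$, with strict inequality if $x$ or $y$ is big. So the type is infinite, and it is wild unless $N=3$ and $x,y$ are small.

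If $\theta(a)$ contains a second small point $x'$, take $A,x,x',y$ with multiplicities $4,1,1,2$. Then $\dim\End_0X\le23<72/3$. The same argument applies to $\theta(a^*)$.
\end{proof}

Assume (III). A \emph{block} is a connected component of the graph of big objects and edges. If distinct edges $A\to B$ and $A\to C$ exist, then by (III) one of the pairs $b,c$ and $b^*,c^*$ is comparable. By (3), $B$ and $C$ are then joined by an edge. The dual statement also holds, so shortest paths in a block are directed. Hence a block is a chain $A_1\to\dots\to A_t$, and if $A_i\to A_j$ is an edge, then $A_i,\dots,A_j$ are pairwise joined. The sets $\{a_i\}$ and $\{a_i^*\}$ are the \emph{sides} of the block. Rescaling along the chain, we make every $\lambda$ equal to~1.

We shall need problems with several flags. A \emph{system} $\Sigma$ consists of
\begin{itemize}\itemsep0pt
\item finitely many finite posets, called \emph{strands};
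\item a partition of all their points into objects $\{s\}$ and $\{a,a^*\}$;
\item edges $A\to B$ between big objects, with $a<b$ and $a^*<b^*$.
\end{itemize}
We require (3) and (III), with $\theta(s)$ taken inside the strand of $s$. The category $\cA(\Sigma)$ is spanned by the identities, the sums $e_{ab}+e_{a^*b^*}$ for edges, and the $e_{st}$ for all other pairs $s<t$.

An object $X\in\oplus\cA(\Sigma)$ has a multiplicity space $X_s$ at each point, with $X_a=X_{a^*}=X_A$. For a set $\sigma$ of points put $X_\sigma=\bigoplus_{s\in\sigma}X_s$. A representation of $\Sigma$ is an object $X$ with a flag in $X_\sigma$ for every strand $\sigma$. Thus $V$ is a system with one strand. A system is \emph{separated} if the two points of each big object lie in different strands. In a separated system we freely interchange the names of the two sides of a block. Reversing all orders and passing to dual flags gives a duality.

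Choose $h\in\{2,3\}$ invertible in $k$. Let $\widetilde V$ have $h$ strands, which are copies of $S$ indexed by $\mathbb Z/h$. Pair $a$ in strand $i$ with $a^*$ in strand $i+1$, and copy the edges. This system is separated.

\begin{proposition}
If $\widetilde V$ is moderate, or has finite type, then the same holds for $\Fl_N(V)$.
\end{proposition}

\begin{proof}
Placing $X\in\Fl_N(V)$ on every strand gives $\widetilde X\in\Rep\widetilde V$. Summing the strands gives an additive functor $\Phi:\Rep\widetilde V\to\Fl_N(V)$. The diagonal map $X\to\Phi\widetilde X$ and the sum map $\Phi\widetilde X\to X$ are morphisms, and their product is $h\cdot1_X$. So $X$ is a direct summand of $\Phi\widetilde X$. Both assertions follow from the Krull--Schmidt theorem.
\end{proof}

\point
For a strand $\sigma$ define a poset $P_N(\sigma)$ as follows. Replace each big point $s$ by a chain $s^N<\dots<s^2<s^1$. Points coming from different points of $\sigma$ inherit their order, except that for a side $(s,t)$ of an edge
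\[
s^p<t^q\quad\text{if and only if}\quad p\ge q .
\]
This relation is transitive by (3). Our last conditions, imposed on every strand, are these.

\smallskip
(IV) \emph{$P_N(\sigma)$ has no $N$-forbidden subposet.}

(IV$_0$) \emph{$P_N(\sigma)\sqcup(N-2)$ contains none of Kleiner's five posets.}
\smallskip

Let $K$ be a block of a separated system $\Sigma$, and let $\tau$ be a strand whose big points are exactly the $a^*$ with $A\in K$. Suppose that $\Fl_N(k\tau)$ has finitely many indecomposables $\pi$, and that each satisfies $\sum_{A\in K}\dim\pi_{a^*}\le1$. Say that $\pi$ \emph{lies over} $A$ if $\pi_{a^*}\ne0$.

Form $\Sigma'$ by deleting $\tau$ and replacing each point $a$, $A\in K$, by small points, one for each $\pi$ over $A$. These inherit from $a$ their relations with points outside $K$. For $\pi$ over $A$ and $\pi'$ over $B$, put $\pi\le\pi'$ if $a\le b$ and, in case $A=B$ or $A\to B$, some morphism $\pi\to\pi'$ has a nonzero $(a^*,b^*)$ entry. We say that $\Sigma'$ arises by \emph{eliminating} $\tau$.

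\begin{lemma}
The isoclasses of representations of $\Sigma'$ correspond bijectively to those of representations of $\Sigma$ having no summand supported at the small points of $\tau$. The correspondence preserves direct sums and numbers of parameters.
\end{lemma}

\begin{proof}
A morphism of $\oplus\cA(\Sigma)$ consists of a morphism of $\oplus k\tau$ and a part acting on the other strands. The only condition relating the two is that their diagonal entries and edge entries on $K$ agree. So every automorphism of $X_\tau$ extends to $X$, and we may assume that $X_\tau$ with its flag is a direct sum of the $\pi$. The morphisms preserving these flags induce on the other strands exactly the morphisms of $\oplus\cA(\Sigma')$. If every summand $\pi$ lies over some object, such a morphism is invertible exactly when the induced one is.
\end{proof}

Call a subset $\tau$ of a strand \emph{separating} if every other point of the strand is below all of $\tau$ or above all of $\tau$, and no side of an edge joins two of the three resulting parts. By Lemma~2, a separating subset may be removed from its strand and treated as a new strand.

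\begin{corollary}
{\rm1)} If $\Fl_N(V)$ is not wild, then $S$ satisfies {\rm(IV)}. If it has finite type, then $S$ satisfies {\rm(IV$_0$)}.

{\rm2)} Let $\Sigma$ be separated, and suppose every block has a side consisting of free points. Then {\rm(IV)} implies that $\Sigma$ is moderate, and {\rm(IV$_0$)} implies that it has finite type.

{\rm3)} If $N\ge4$ and {\rm(IV)} holds, then every block has such a side.
\end{corollary}

\begin{proof}
If $\tau$ is a side of a block, the indecomposables of $\Fl_N(k\tau)$ are one-dimensional. A nonzero map from type $p$ to type $q$ preserves flags exactly when $p\ge q$. So eliminating $\tau$ performs on the other side the substitution that defines $P_N$. A side of free points is separating by (3). This proves~2).

For 1), grade $V$ so that $\deg a^*-\deg a=\gamma_K$ for $A$ in the block $K$, with the $\gamma_K$ linearly independent. The shifted objects having a point of degree~0 form a separated system. Its strands are $S$, in degree~0, and single sides of blocks, in the degrees $\pm\gamma_K$. Eliminating the latter gives $P_N(S)$. Now apply Proposition~2.

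For 3), there are no double objects by (III), so it suffices to show that both points of a side $(a,b)$ of an edge are free. Let $x\in\theta(a)$, and read $x^N$ for $x$ if $x$ is big. If $x\in\theta(b)$, then $x,a^1,b^2$ form $(1,1,1)$. Otherwise $x<b^N$ and $a^3<a^2<a^1$ form $(2,3)$. So $a$ is free, and dually so is $b$.
\end{proof}

\point
It remains to treat $N=3$, where a block need not have a free side. In this section and the next, $N=3$ and $\Sigma$ is a separated system satisfying~(IV). Three pairwise joined objects form a \emph{triangle}.

\begin{lemma}
{\rm1)} For a big point $a$, the set $\theta(a)$ is a chain of small points or a single big point.

{\rm2)} For a side $(a,b)$ of an edge, $\theta(a)\cap\theta(b)=\varnothing$.

{\rm3)} No four objects are pairwise joined. Both points of the middle object of a triangle are free.

{\rm4)} Let $B$ be double, with $\theta(b)=\{r\}$, and let $A$ immediately precede $B$ in its block. Then $\Theta=\{s\in\theta(r)\mid s<b\}$ lies in $\theta(a)$ and is a chain of at most two small points.
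\end{lemma}

\begin{proof}
If 1) fails, the chain $a^3<a^2<a^1$ gives rise to $(1,1,2)$ or $(3,4)$. A point $x$ violating 2) gives $(1,1,2)$ on $x,b^3,a^2,a^1$. Four pairwise joined objects give $(1,1,2)$ on $a_1^1,a_2^2,a_3^3,a_4^3$. If $A,B,C$ is a triangle and $x\in\theta(b)$, then $a<x<c$ by 2). By (3), $x$ lies on the same side of the block as $b$, a contradiction.

In 4), we have $a<r$ by 2). So no $s\in\Theta$ satisfies $s\le a$, and $a<s$ is excluded by (3). Thus $\Theta\subseteq\theta(a)$. The points coming from $\Theta$, together with $b^3$, form a chain incomparable with $a^2<a^1<r$. This chain has at most three points.
\end{proof}

A \emph{bridge} $Z$ is a subsystem of one of the following kinds:
\begin{itemize}\itemsep0pt
\item[($\alpha$)] a triangle $A\to B\to C$;
\item[($\beta$)] an edge $A\to C$ lying in no triangle, with $c$ and $a^*$ free;
\item[($\gamma$)] a double object $B$ which is not alone in its block, together with the small points $r\in\theta(b)$ and $r^*\in\theta(b^*)$.
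\end{itemize}
(In ($\gamma$), $r$ and $r^*$ are separate objects.) Let $\sigma,\sigma^*$ be the strands meeting $Z$. Divide $\sigma\setminus Z$ into a lower part $\sigma_-$ and an upper part $\sigma_+$ by comparison with $b$, or with $c$ in case ($\beta$). Divide $\sigma^*\setminus Z$ likewise using $b^*$, or $a^*$ in case ($\beta$).

By (3) and Lemma~6(3), no point of a later part in the sequence $\sigma_-$, $Z\cap\sigma$, $\sigma_+$ is less than a point of an earlier part. Moreover, each point of $\sigma_-$ is less than each point of $\sigma_+$, and no side of an edge joins these two parts. The same holds in $\sigma^*$.

To \emph{cut} $\Sigma$ at $Z$, take a lower and an upper copy of $Z$. Replace $\sigma$ by the two strands $\sigma_-\cup(Z\cap\sigma)$ and $(Z\cap\sigma)\cup\sigma_+$, and do the same with $\sigma^*$. If in case ($\gamma$) the object $B$ is last in its block, add to the two upper strands new copies of the sets $\Theta$ of Lemma~6(4), ordered as in $\sigma$ and $\sigma^*$. Proceed dually if $B$ is first.

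Call the result $\Sigma^Z$. Each new strand is a subposet of an old one, so $\Sigma^Z$ is a separated system, and (IV) and (IV$_0$) are inherited. Summing the lower and upper strands gives a functor $\Phi:\Rep\Sigma^Z\to\Rep\Sigma$.

\begin{proposition}
If $\Sigma^Z$ is moderate, then so is $\Sigma$. In case $(\beta)$ the same holds for finite type.
\end{proposition}

\begin{proof}
By duality, assume in case ($\gamma$) that $B$ is not first in its block. Denote the flags on $\sigma$ and $\sigma^*$ by $F$ and $F^*$.

a) We first embed $\Rep Z$, as a full subcategory closed under summands, in the representations of an extended Dynkin quiver.

In cases ($\alpha$) and ($\beta$), a representation is a space $Y_A\oplus Y_B\oplus Y_C$, with $Y_B=0$ in case ($\beta$), and three flags: $Y_C\subseteq Y_B\oplus Y_C$, $F$ and $F^*$. The quiver is $\widetilde E_6$. Let $[hij]$ be the one-dimensional space with types $h,i,j$ for these flags, and put
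\[
I_0=[222],\qquad I_1=[321],\qquad I_2=[312].
\]
In case ($\gamma$) the quiver is $\widetilde D_6$, with arrows
\[
F_1\to F_2\to Y_B\leftarrow F_2^*\leftarrow F_1^*,\qquad F_2\to Y_r,\qquad F_2^*\to Y_{r^*}.
\]
Here let $I_0,I_1,I_2$ be the objects $B,r,r^*$, with type~2 at every point.

In both cases the defect is the sum, over the flags, of the dimension of the first subspace minus the codimension of the second. Each $I_i$ has defect~0, and its proper nonzero subrepresentations have negative defect. So the $I_i$ are simple regular. We use the standard facts [11] that the regular representations form an abelian category, a sum of uniserial tubes, and that
\[
\Hom(\Yr,\Yp)=\Hom(\Yi,\Yp\oplus\Yr)=\Ext^1(\Yp,\Yr)=0
\]
for preprojective $\Yp$, regular $\Yr$ and preinjective $\Yi$. Let $t_iY$ be the dual space of $\Hom(Y,I_i)$. For regular $Y$ the canonical map
\[
Y\longrightarrow\overline Y=\bigoplus_iI_i\otimes t_iY
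\]
is surjective and has regular kernel.

b) Let $\Sigma_0$ arise from $\Sigma$ by deleting $Z$ and making $\sigma_\pm,\sigma^*_\pm$ separate strands. Take $W\in\Rep\Sigma_0$ and $Y\in\Rep Z$. For $\rho=\sigma,\sigma^*$, take linear maps $u_\rho:W_{\rho_-}\to Y_\rho$ and $v_\rho:Y_\rho\to W_{\rho_+}$. Applying $1+u+v$ to the direct sum of the flags gives a representation $(W,Y,u,v)$ of $\Sigma$.

The transformations $1+w$, with $w:W_{\rho_-}\to W_{\rho_+}$, are automorphisms in $\oplus\cA(\Sigma)$. Modulo them, the unitriangular group is the additive group of pairs $(u,v)$. By Lemma~2, every representation of $\Sigma$ is therefore isomorphic to some $(W,Y,u,v)$. Its isoclass is unchanged by automorphisms of $W$ and $Y$. It is also unchanged if we add to $u$ or $v$ flag-preserving maps, or morphisms of $\oplus\cA(\Sigma)$. Denote the spaces of $u$ and of $v$ modulo these additions by $E_-(W,Y)$ and $E_+(Y,W)$.

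Under the trace pairing, the dual of $E_-(W,Y)$ consists of the pairs of maps $\xi_\rho:Y_\rho\to W_{\rho_-}$ such that
\begin{itemize}\itemsep0pt
\item the $p$th subspace of each flag goes into the $(p-1)$st;
\item $\xi_{ts}=0$ if $s<t$ and $(s,t)$ is not a side;
\item $\xi_{ts}+\xi_{t^*s^*}=0$ for the sides $(s,t)$, $(s^*,t^*)$ of an edge.
\end{itemize}
Let $\Theta_1\subseteq\sigma_-$ and $\Theta_2\subseteq\sigma_-^*$ consist of the points incomparable with some point of $Z$. Let $\Theta_0$ consist of the objects outside $Z$ with an edge to $B$; it is empty in case~($\beta$).

Each component of $\xi$ kills the first subspace of its flag, and an edge component does so on both sides. Hence the components going to $\Theta_i$ form a morphism $Y\to I_i\otimes W_{\Theta_i}$. The only other components occur in cases ($\alpha$) and ($\beta$), and go to objects joined to $A$ alone. They are morphisms to copies of the preprojective $[322]$. It follows, together with the dual statement, that
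\begin{equation}
E_-(W,\Yi)=0,\qquad E_+(\Yp,W)=0 .
\end{equation}
So far the position of $B$ in its block has played no role.

c) Consider the representations of $\Sigma_0$ consisting of one object from $\Theta_i$, with type~1 at its points in $\Theta_i$. For $i=0$ this means both points. If $\Theta_1$ or $\Theta_2$ is a big point, its partner may have any type. Let $\cW_i$ be the class of direct sums of these representations. By Lemma~6, the functor $W\mapsto W_{\Theta_i}$ makes the indecomposables of $\cW_i$ a linear vectroid. For $W\in\cW_i$, the description in b) gives
\begin{equation}
E_-(W,Y)=\Hom_k(W_{\Theta_i},t_iY),\qquad E_+(Y,W)=0 .
\end{equation}
Here we used that the partner of a big point in $\Theta_1$ or $\Theta_2$ is free, by (III), and does not belong to the block of $Z$.

For arbitrary $W$ put
\[
H_0=F_1\cap F_1^*\cap W_{\Theta_0},\qquad H_1=F_1\cap W_{\Theta_1},\qquad H_2=F_1^*\cap W_{\Theta_2},
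\]
where $W_{\Theta_0}$ is regarded as a subspace on both sides. We claim that $W$ has a nonzero summand in $\cW_i$ whenever $H_i$ contains a vector $w\ne0$.

If $i=0$, or $\Theta_i$ is a chain of small points, then $w$ defines a split monomorphism of $\oplus\cA(\Sigma_0)$ from the least object in its support. Any retraction preserves flags, because its target has type~1.

Suppose instead that $\Theta_i$ is a big point $d$. Then $d$ is maximal in its strand of $\Sigma_0$, so no edge starts at its object. Let $G$ be the flag on the strand of $d^*$, and let $w^*\in W_{d^*}$ be the copy of $w$. Take the least $j$ with $w^*\in G_j+W_{>d^*}$. After an automorphism we may assume $w^*\in G_j$. Choose a functional equal to $1$ on $w^*$ and zero on $G_{j-1}+W_{>d^*}$. As $d^*$ is free, it extends to a morphism of $\oplus\cA(\Sigma_0)$ onto the object $\{d,d^*\}$. This is a flag-preserving retraction onto the representation with types $1,j$. The claim is proved.

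Now let $Y$ be regular, and let $\xi$ be as in b). Then $\xi$ factors through $\overline Y$. The subspaces $F_2,F_2^*$ of $Y$ map onto the whole spaces of $\overline Y$ on their strands. So $\xi$ sends the summand $I_i\otimes t_iY$ into $H_i$. Therefore
\begin{equation}
E_-(W,\Yr)=0\quad\text{if $W$ has no nonzero summand in $\cW_0,\cW_1,\cW_2$.}
\end{equation}

d) Given $(W,Y,u,v)$, write $Y=\Yp\oplus\Yr\oplus\Yi$ and $W=W_0\oplus W_1\oplus W_2\oplus W'$, with $W_i\in\cW_i$ and $W'$ as in (6). By (4)--(6), $u$ consists of an element of $E_-(W',\Yp)$ and linear maps
\[
u_i:(W_i)_{\Theta_i}\to t_i\Yp,\qquad u_i':(W_i)_{\Theta_i}\to t_i\Yr .
\]
Since $\cW_i$ is linear, the kernel of $u_i$ comes from a direct summand $W_i^\flat$ of $W_i$. On a complementary summand, $u_i'=u_i\varphi_i$ for some $\varphi_i:t_i\Yp\to t_i\Yr$. The $\varphi_i$ define a morphism $\Yp\to\overline{\Yr}$, which by a) lifts to $f:\Yp\to\Yr$.

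Apply the automorphism $1-f$ of $Y$. By (4) it does not change $v$. Now $u$ connects $W^\flat=\bigoplus W_i^\flat$ only with $\Yr$, and its complement only with~$\Yp$.

Suppose first that we are not in case ($\gamma$) with $B$ last. Then the dual argument applies to $v$ and gives a summand $W^\sharp$ of that complement. By (4), (5) and their duals, it does not disturb $u$. Our representation becomes
\[
\Phi(X')\oplus X'',\qquad X''=(W^\flat\oplus W^\sharp,\Yr,u,v),
\]
where $X'$ has $\Yp$ on the lower copy of $Z$ and $\Yi$ on the upper copy.

Now consider case ($\gamma$) with $B$ last. The representation of $\widetilde D_6$ with all spaces $k$ and all maps $1$ is simple regular. Its Euler form with $I_0$ is $-1$ in both orders. So these two are all the simples of their tube, and this tube contains neither $I_1$ nor $I_2$. Write $\Yr=Y'\oplus Y''$, where $Y''$ is the part in this tube.

No edge starts at $B$, so elements of the dual of $E_+$ consist of morphisms from $I_1$ and $I_2$. Thus $E_+(Y'',W)=0$. Also, $W_0^\flat$ is connected only with $Y''$, and $W_1^\flat,W_2^\flat$ only with $Y'$. We again obtain $\Phi(X')\oplus X''$, now with $X''=(W_0^\flat,Y'',u,0)$. This time $X'$ has $Y'\oplus\Yi$ on the upper copy of $Z$, and $W_1^\flat,W_2^\flat$ on the added copies of $\Theta_1,\Theta_2$.

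e) It remains to decompose $X''$. Up to automorphisms of $W_i^\flat$, the map $u_i'$ is determined by a flag in $t_i\Yr$, the image of the flag given by the chain $\cW_i$. The regular indecomposables $T$ with $t_iT\ne0$ are those with regular top $I_i$. They have $\dim t_iT=1$ and form a chain under epimorphisms.

A proper epimorphism kills the regular socle, so it acts as zero on $E_+(-,W^\sharp)$. By Lemma~2 we may therefore split our flag into flags in the multiplicity spaces of the $T$, without changing $v$. Dually, we split $v$ without changing $u$. Each multiplicity space now carries at most two flags, and these have a common adapted basis.

Hence $X''$ is a direct sum of representations with at most one indecomposable summand in each of $W^\flat$, $\Yr$, $W^\sharp$. Each $T$, and also $T=0$, gives finitely many of these. So the number of parameters of $X''$ is bounded linearly, which proves the first assertion. In case ($\beta$) each $T$ is a representation of $E_6$, so there are only finitely many $T$. This proves the second.
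\end{proof}

\point
The following estimate disposes of double objects without edges.

\begin{lemma}
Let $X$ be an object of a separated system without edges. Replace every big point by a chain of $\dim X$ small points. Then $\mu(X)\le\mu(X')+\dim X$ for some object $X'$ of the new system with $\dim X'=\dim X$.
\end{lemma}

\begin{proof}
Let $Y$ be the variety of tuples of flags on $X$. Let $\widehat G$ be the automorphism group obtained by regarding all points as small. Write $g_s\in GL(X_s)$ for the diagonal blocks of $g\in\widehat G$. The subgroup $G=\Aut X$ is given by the equations $g_a=g_{a^*}$. Let $G'$ be the subgroup in which $g_s$ is upper triangular for every big point $s$. Then $G'=\Aut X'$ for a suitable $X'$.

For $H=G$ or $G'$, formula (2) shows that $\mu(H,Y)+\dim\widehat G$ is the dimension of the set of triples $(g,y,z)\in\widehat G\times Y\times(H\backslash\widehat G)$ with $y$ and $z$ fixed by $g$. We compare the fibres over $(g,y)$. Let $c(g_s)$ be the dimension of the centralizer of $g_s$ in $GL(X_s)$.

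For $H=G$ the fibre is empty unless each $g_a$ is conjugate to $g_{a^*}$, and then it has dimension $\sum_Ac(g_a)$. The complete flags fixed by $g_s$ form a variety of dimension $(c(g_s)-\dim X_s)/2$ [12]. So for the same $g$ the fibre for $H=G'$ has dimension $\sum_A(c(g_a)-\dim X_A)$.
\end{proof}

\begin{proposition}
For $N=3$, every separated system satisfying {\rm(IV)} is moderate. If it satisfies {\rm(IV$_0$)} and has no double objects, it has finite type.
\end{proposition}

\begin{proof}
By Proposition~6 we may cut at bridges.

a) Call a double object $B$ \emph{terminal} if it is last in its block, $r$ is less than all points above $b$, and $r^*$ is less than all points above $b^*$; or if the dual condition holds. Cut at a non-terminal double object which is not alone in its block. Each of its two copies is terminal or alone in its block, and no other object loses either property. So we may assume that every double object is terminal or alone.

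b) In each block, list in order the objects with exactly one non-free point. A \emph{twist} is a pair of neighbours in this list whose non-free points lie on different sides. By a), the objects between them have only free points.

Let $A$ be the earlier member of a twist, with $a^*$ free. It is not the middle of a triangle. So the edge from $A$ to the next object either lies in a triangle starting at $A$, or is a bridge of kind ($\beta$). Cut at this bridge. The upper copy of $A$ and the lower copies of the other objects of the bridge have only free points. Thus one twist disappears, none is created, and the property in a) is kept. So we may assume there are no twists.

If there are no double objects, every block now has a free side, and Corollary~5(2) applies. A triangle gives the antichain $a^1,b^2,c^3$, which (IV$_0$) excludes. So under (IV$_0$) only cuts of kind ($\beta$) were needed. This proves the second assertion.

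c) Consider a block other than a single double object. By b), we may name its sides so that $a^*$ is free for every non-double $A$ in it. Let $\tau$ consist of the starred side and the points $r^*$ of the double objects of the block.

By terminality and Lemma~6(4), $\theta(r^*)=\{b^*\}$, unless the block consists of two double objects and $\tau\simeq\zeta$. In all cases $\tau$ is closed under incomparability, and by (3) it is separating. Call the block \emph{exceptional} if both of its sides give $\zeta$. An exceptional block with its four small points splits off as a separate system, which we treat in~d).

For every other block we may take $\tau$ to be an ordinal sum of single points and antichains $\{b^*,r^*\}$. By Lemma~2 and the list of representations of $D_4$, the indecomposables over $B$ are as follows. There are the one-dimensional $b^{pp}=b^p$. If $B$ is double, there are also the $b^{pq}$, $1\le p<q\le3$, with basis $b^*,r^*$ and
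\[
F_j=0\ \ (j<p),\qquad F_j=\langle b^*+r^*\rangle\ \ (p\le j<q),\qquad F_j=\langle b^*,r^*\rangle\ \ (j\ge q).
\]
After eliminating $\tau$ we have $b^{pq}\le b^{p'q'}$ exactly when $p\ge p'$ and $q\ge q'$. For an edge $A\to B$ we have $a^{pq}<b^{p'q'}$ exactly when $q\ge p'$. Indeed, all maps between different ordinal summands of $\tau$ in the upward direction are allowed, $a^*$ first lies in $F_q$, and a nonzero $b^*$-coordinate first occurs in $F_{p'}$.

Eliminate all these $\tau$. Then replace the remaining big points, which belong to single double objects, by chains of any length. By Lemma~7, and since $C=1$ for all non-wild posets, it suffices to show that no resulting strand has a 3-forbidden subposet $\Pi$.

Each point of $\Pi$ is incomparable with at least two others, so $\Pi$ avoids the new chains. Let $B$ be a terminal double object, last in its block; the other case is dual. In the new poset
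\begin{gather*}
\theta(b^{11})=\theta(b^{12})=\{r\},\qquad\theta(b^{13})=\{r,b^{22}\},\\
\theta(b^{23})=\{a^{11}\mid A\to B\}\cup\{r\},\qquad\theta(b^{22})=\theta(b^{23})\cup\{b^{13}\},
\end{gather*}
and $\theta(b^{23})$ is a chain. Thus $b^{11},b^{12}\notin\Pi$. Also $b^{13}\notin\Pi$: otherwise $\Pi=(1,1,2)$ would need a second point incomparable with both $r$ and $b^{22}$.

Suppose $\Pi$ contains both $b^{23}$ and $b^{22}$. They lie in one chain of $\Pi$, and the rest of $\Pi$ lies in $\theta(b^{23})$. There are two cases.
\begin{itemize}\itemsep0pt
\item One edge $A\to B$ enters $B$. Then $\Pi=(2,6)$, with short chain $a^{11}<r$. The long chain lies in $\Theta\cup\{b^{33},b^{23},b^{22}\}$. By Lemma~6(4), this set has at most five points.
\item Two edges enter $B$. Then $\Theta=\varnothing$ by Lemma~6(3,4). Any two of the three points of $\theta(b^{23})$ are simultaneously incomparable only with $b^{33},b^{23},b^{22}$. This allows neither $(3,4)$ nor $(2,6)$.
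\end{itemize}
So $\Pi$ contains at most one of $b^{23},b^{22}$, and we may replace $b^{23}$ by $b^{22}$. Doing this for every terminal object embeds $\Pi$ in some $P_3(\sigma)$, contrary to~(IV).

d) An exceptional block has two strands $\zeta=\{a<b,\ a<r,\ l<b\}$ and one edge $A\to B$. We eliminate one strand, omitting the stars. Describe its flags as in part b) of the proof of Proposition~6, using the three parts $\{a\}$, $\{l,r\}$, $\{b\}$. The indecomposables of the middle part are $l^p$, $r^p$ and $(lr)^{pq}$, $p<q$, formed as in~c).

The element $u$ is a matrix with rows of kinds $a^1,a^2$ and columns of kinds $l^3,(lr)^{23},l^2$. These columns form a chain, and the rows $a^2$ meet only the columns $l^3$. Dually, $v$ involves only $r^1,(lr)^{12},r^2$. The two lists are disjoint, so no indecomposable contains both $a$ and $b$.

Reduce the rows $a^1$, use them to clear their pivot columns in the rows $a^2$, and then reduce the rows $a^2$. This leaves at most one nonzero entry in each row and column. So the indecomposables over $A$ are the six $a^{pq}$ and one more, $\omega$, with basis $a,l,r$ and
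\[
F_1=\langle a+l\rangle,\qquad F_2=\langle a+l,\ l+r\rangle .
\]
Over $B$ we have the six $b^{pq}$ and the dual $\omega'$ of $\omega$.

We have $a^{pq}<b^{p'q'}$ if $q\ge q'$, by the map $a\mapsto b$, $l\mapsto-b$. The same holds if $p\ge p'$, by the map $a\mapsto b+r$, $l\mapsto0$. (Absent basis vectors are omitted.) Further,
\[
a^{22}<\omega,\qquad a^{13}<\omega,\qquad\omega<a^{12},\qquad\omega<b^{23}.
\]
The respective maps are $a\mapsto a-r$, the inclusion, the projection, and $(a,l,r)\mapsto(b,-b,-r)$. Dually, $b^{23},a^{12}<\omega'<b^{22},b^{13}$.

As in c), a forbidden subposet avoids $b^{11},b^{12},b^{13}$, and dually $a^{33},a^{23},a^{13}$. So it lies in the union of the chains
\[
a^{22}<\omega<a^{12}<a^{11}<r,\qquad l<b^{33}<b^{23}<\omega'<b^{22}.
\]
The points of the first chain are incomparable with at most $2,2,3,5,5$ points of the second, respectively. This excludes $(3,4)$ and $(2,6)$, and the other two forbidden posets have width greater than~2.
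\end{proof}

\point
We return to an arbitrary vectroid $V$. The poset $S$, its edges and its double objects are those of $V_0$.

\begin{theorem}
Let $N\ge3$. The vectroid $V\sqcup k_{N-2}$ is not wild if and only if the following conditions hold.
\begin{itemize}\itemsep0pt
\item[\rm(I)] Each object has dimension at most $3$, and at most $2$ if $N\ge4$. In a suitable basis its endomorphisms are all the upper triangular matrices with constant diagonal.
\item[\rm(II)] If $\dim A=3$ and $B\ne A$, then $A,B$ form a link in some order, or $\dim V(A,B)+\dim V(B,A)=3\dim B$.
\item[\rm(III)] If $A$ is double, then $N=3$ and each of $\theta(a),\theta(a^*)$ consists of one small point.
\item[\rm(IV)] $P_N(S)$ has no $N$-forbidden subposet.
\end{itemize}
It has finite type if and only if, in addition, there are no three-dimensional or double objects and $P_N(S)\sqcup(N-2)$ contains none of Kleiner's posets.

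Let $Q_M$ be a $k$-marked quiver other than a single arrow with an unmarked end, and suppose $V_a$ is neither linear nor halflinear. Then $Q_M$ is not wild, or has finite type, if and only if it is a path {\rm(1)} and $V_a$ satisfies the respective conditions with $N=m+n-1$.
\end{theorem}

\begin{proof}
By Section~1, the vectroid $V\sqcup k_{N-2}$ has the type of $\Fl_N(V)$. The conditions are necessary by Lemma~3, Lemma~4 and Corollary~5(1).

Conversely, assume them. The system $\widetilde{V_0}$ is moderate, or of finite type respectively, by Corollary~5(2,3) if $N\ge4$ and by Proposition~7 if $N=3$. Proposition~4 transfers this to $\Fl_N(V_0)$. If $V\ne V_0$, then $N=3$, and Proposition~3 shows that $\Fl_3(V)$ is moderate.

The conditions do not change when $V$ is replaced by its opposite. So the statement about $Q_M$ follows from (R2).
\end{proof}

\begin{corollary}
Let $N\ge3$.

{\rm1)} If $V\sqcup k_{N-2}$ is wild, then so is $V'\sqcup k_{N-2}$ for a full subvectroid $V'\subseteq V$ with at most eight objects.

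{\rm2)} If $V\sqcup k_{N-2}$ is not wild and $N\ge5$, then $V$ has no edges and all its big points are free.
\end{corollary}

\begin{proof}
A failure of (I), (II) or (III) involves at most four objects, and a forbidden poset has at most eight points. For $N\ge5$, an edge or a non-free big point produces $(1,4)$ in $P_N(S)$.
\end{proof}

\begin{example}
Let $V$ consist of two big objects and an edge $A\to B$, with $a<b<a^*<b^*$. Then $P_N(S)$ is the ordinal sum of two copies of the product of a 2-point chain and an $N$-point chain. The path (1) has finite type for $N=3$, is tame for $N=4$, and is wild for $N\ge5$.
\end{example}

\begin{example}
Keep the edge but put $V(B,A)=0$, so that $b$ and $a^*$ are incomparable. Neither side of the block is free. The poset $P_3(S)$ is the union of two chains, coming from $A$ and from $B$. The points of the second are incomparable with $5,4,3,2,1,0$ points of the first. It contains $(3,3)$, but neither $(3,4)$ nor $(2,6)$. So $k_2\to V$ is tame.
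\end{example}

\begin{example}
Let $A_i$, $1\le i\le t$, be the sum of the fibres of $\mathcal O(i)$ over $0,\infty,1$. Take as morphisms the sums of maps induced by morphisms of bundles and strictly upper triangular matrices. Then $A_1\Rightarrow\dots\Rightarrow A_t$, and $k_2\to V$ is tame for every $t\ge1$.
\end{example}

Together with (R1), the theorem decides the type of every $k$-marked quiver other than a single arrow with an unmarked end. It also completes the answer for every disjoint union $V\sqcup V'$ of nonempty vectroids. If one of them is linear, the theorem applies. Otherwise (R1) and (R2), applied to $V\leftarrow k\to V'$, show that the union is tame if both are halflinear and wild if not. We make no claim about the remaining case, that of a connected vectroid.

\bigskip
\noindent{\large\bf Appendix}
\medskip

The closest earlier work is [1] and its sequel [2], by Nazarova and Roiter. In [2] the reduction (R2) is combined with the criteria then available for special classes of vectroids. For tameness these are the criteria for posets [6], for posets with involution [13], and for posets with an equivalence relation [14]. Pairs of posets with involution were studied directly by Bondarenko [15]. In all these classes the radical is spanned by matrix units, so there are no edges or links.

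Vectroids with edges are the biinvolutive posets, or dyadic sets, of [9,~10], and [10] gives a criterion for their finite type. Thus the finite type part of Theorem~8 is a new form of what can be deduced from [1] and [10]. The new content is the tameness criterion for arbitrary $V$. We know of no earlier proof of such a criterion that allows edges or links, and none of the criteria of [10] or [13--15] is used above.

Several of the methods are borrowed. Replacing a big point by a poset obtained from the reduction of its partner is the basic device in the theory of dyadic sets [9,~10], and $P_N(S)$ is a simple instance of it. Propositions 2 and~4 are elementary forms of the Tits count and of covering arguments. Proposition~3 rests on the work of Geigle and Lenzing [7,~8]; the problem that occurs there is that of vector bundles on the tubular weighted line of type $(3,3,3)$. Splitting a matrix problem along the tubes of an extended Dynkin quiver, as in Proposition~6, follows the idea of Ringel's separating tubular families~[11].

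The assumption $N\ge3$ is used from the start. The inequality $c_N\ge1/3$ forces the normal form of Sections 3 and~4. For $N=2$ this form fails even in finite type, for example for a two-dimensional object whose points are incomparable with a big point and with the isolated point of $V\sqcup k$, respectively. A criterion for connected vectroids will therefore need a larger list of local configurations.

\bigskip
\centerline{\large\bf References}

\begin{enumerate}\itemsep0mm
\item Roiter A.V.: Representations of marked quivers, arXiv:math/0112158 (2001).

\item Nazarova L.A., Roiter A.V.: The norm of a relation, separating functions and representations of marked quivers, {\it Ukr. Mat. Zh.} {\bf 54} (2002), 808--840; arXiv:math/0206052.

\item Gabriel P., Nazarova L.A., Roiter A.V., Sergeichuk V.V., Vossieck D.: Tame and wild subspace problems, {\it Ukr. Mat. Zh.} {\bf 45} (1993), 313--352.

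\item Drozd Yu.A.: Tame and wild matrix problems, {\it Lecture Notes Math.} {\bf 832} (1980), 242--258.

\item Kleiner M.M.: Partially ordered sets of finite type, {\it Zap. Nauchn. Sem. LOMI} {\bf 28} (1972), 32--41.

\item Nazarova L.A.: Partially ordered sets of infinite type, {\it Math. USSR Izv.} {\bf 9} (1975), 911--938.

\item Geigle W., Lenzing H.: A class of weighted projective curves arising in representation theory of finite dimensional algebras, {\it Lecture Notes Math.} {\bf 1273} (1987), 265--297.

\item Lenzing H.: Representations of finite dimensional algebras and singularity theory, {\it CMS Conf. Proc.} {\bf 22} (1998), 71--97.

\item Gabriel P., Roiter A.V.: Representations of Finite-Dimensional Algebras, Algebra VIII, Springer-Verlag, 1992.

\item Nazarova L.A., Roiter A.V.: Finitely represented dyadic sets, {\it Ukr. Mat. Zh.} {\bf 52} (2000), 1363--1396.

\item Ringel C.M.: Tame algebras and integral quadratic forms, {\it Lecture Notes Math.} {\bf 1099} (1984).

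\item Steinberg R.: On the desingularization of the unipotent variety, {\it Invent. Math.} {\bf 36} (1976), 209--224.

\item Nazarova L.A., Bondarenko V.M., Roiter A.V.: Tame partially ordered sets with involution, {\it Trudy Mat. Inst. Steklov.} {\bf 183} (1990), 149--159.

\item Bondarenko V.M., Zavadskij A.G.: Posets with an equivalence relation of tame type and of finite growth, {\it CMS Conf. Proc.} {\bf 11} (1991), 67--88.

\item Bondarenko V.M.: On representation type of a pair of posets with involution, {\it Algebra Discrete Math.} (2005), no.~1, 1--7.
\end{enumerate}

\end{document}
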